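\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\mm}{/\!/}
\newcommand{\ot}{\otimes}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Connective Morava $K$-theory of infinite loop spaces]
{The connective Morava $K$-theory of infinite loop spaces built from Wilson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $X$ be an infinite loop space with a suitable filtration by at most $2p-2$ layers of Wilson spaces. At every height $n$ we determine all pages and differentials of the Atiyah-Hirzebruch spectral sequence for $K(n)_*X$, and hence the module $k(n)_*X$. The pages come from the Hopf algebras of the layers by a canonical sequence of dilatations. This applies to $K(A,q)$ for every finitely generated $A$ and $2\le q\le 2p-3$, and to many other spaces of $BP$-modules. We deduce a closed formula for the mod $p$ connective $K$-theory of $K(\Z,q)$ for $3\le q\le 2p-1$.
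\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For many infinite loop spaces $X$, both ends of the Atiyah-Hirzebruch spectral sequence $H_*(X;K(n)_*)\Rightarrow K(n)_*X$ have long been known. For Eilenberg-Mac\,Lane spaces they are due to Cartan \cite{Ca} and to Ravenel and Wilson \cite{RW2}. The differentials between them, which give the connective theory $k(n)_*X$, have been much harder to find.

Davis, Ravenel and Wilson \cite{DRW} found them for $K(\Z/p,2)$. Their lengths are governed by the recursion
\begin{equation}\label{drw}
\rho(i+n+1)=\rho(i)+p^{i+1}(p^n-1)+1,
\end{equation}
and the case $n=1$ is an input to the $ku$ and $ko$ computations of \cite{DW,Da}. The proof in \cite{DRW} uses the known abutment and the scarcity of classes in suitable degrees. We identify an algebraic mechanism that produces these differentials, and we show that it works for a large class of spaces.

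By Wilson spaces we mean the spaces $\ul{BP}_q$ of the $\Omega$-spectrum for $BP$, with their products and retracts. A \emph{short Wilson filtration} (Definition \ref{filt}) builds $X$ from at most $2p-2$ layers that have the homological properties of such spaces.

\begin{thm}\label{intro}
Let $p$ be odd and $n\ge1$, and let $X$ have a short Wilson filtration. Then every page and every differential of the spectral sequence for $K(n)_*X$ is given by the algebraic recursion of \S\ref{dil}. So are the modules $k(n)_*X$ and $k(n)^*X$.
\end{thm}

The precise form is Theorem \ref{main}. Its proof does not use the abutment.

\begin{thm}\label{examples}
The following $p$-local spaces have short Wilson filtrations.
\begin{enumerate}
\item $\Omega^\infty M$, for every $BP$-module $M$ such that $\pi_*M$ has finite type, has projective dimension at most $2p-3$, and lies in degrees $\ge2$ in one residue class modulo $2p-2$.
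\item $\ul{BP\ang h}_q$ for $2\le q\le 2(1+p+\dots+p^h)+2p-3$. In particular, $K(\Z,q)$ for $2\le q\le 2p-1$.
\item $K(A,q)$ for every finitely generated abelian group $A$ and $2\le q\le 2p-3$.
\end{enumerate}
\end{thm}

Thus $K(\Z,4)$ and $K(\Z,5)$ are covered at all heights and all odd primes. Taking products in (2) also gives $BU\ang{2m}$ for $1\le m\le p+1$. In all these cases the input to the recursion is known from the Hopf ring of \cite{RW1}. We solve the recursion in closed form for $k(n)_*K(\Z/p,q)$, which recovers \eqref{drw}, and use that solution to obtain $k(1)_*K(\Z,q)$. We do not treat $p=2$ or longer filtrations, and for the remaining spaces our answer is a recursion rather than a closed formula.

The idea of playing homology against cohomology on every page comes from \cite{DRW}. Here it shows that certain primitive relative classes become divisible by one more power of $v_n$ at each step. Our use of differential Hopf algebras follows Browder \cite{Br}; see Kane \cite{Ka} for their use in Morava $K$-theory. Resolutions by Wilson spaces were used to study the abutment in \cite{RWY,KW}. Dilatations, or N\'eron blowups, of group schemes are studied in \cite{WW}. The closed formulas use the Dieudonn\'e rings of Goerss \cite{Go}.

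Section \ref{results} states the results. Sections \ref{notation} and \ref{prelim} set up the spectral sequence and two lemmas on Hopf algebras. The main argument, for three layers, is in Section \ref{three}. Section \ref{many} passes to more layers and proves the two theorems above. The last two sections derive the closed formulas.

\section{Statement of results}\label{results}

\subsection{Basic notation}
Fix an odd prime $p$ and $n\ge1$. Put
\[
k=k(n),\quad K=K(n),\quad v=v_n,\quad R=\F_p[v],\quad N=2(p^n-1),\quad e_r=rN+1.
\]
Spaces are $p$-local and of finite type, and ordinary homology is mod $p$. Hopf algebras are commutative and cocommutative. We write $H^+$, $QH$, $PH$ and $\bar\Delta$ for the augmentation ideal, indecomposables, primitives and reduced coproduct. An algebra is \emph{even polynomial} if it is polynomial on generators of positive even degree. The exterior algebra is $\Lambda$, and $T_p(x)=\F_p[x]/(x^p)$. The Poincar\'e series of $V$, in the variable $t$, is $[V]$.

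Let $E^r=E^r(X)$ be the $v$-Bockstein spectral sequence. It has $E^1=H_*X$, and $d_r$ lowers degree by $e_r$. Up to reindexing and powers of $v$, it is the Atiyah-Hirzebruch spectral sequence for $K_*X$, and also the Adams spectral sequence for $k_*X$.

\begin{defin}\label{filt}
A \emph{Wilson filtration} of $X=\Omega^\infty M$ is a finite filtration $\{M_j\}_{j\in\Z}$ of the spectrum $M$, with $0$-connected quotients, whose \emph{layers} $X_j=\Omega^\infty(M_j/M_{j-1})$ satisfy the following.
\begin{enumerate}
\item For even $j$, $H^*X_j$ is even polynomial. So is $H_*X_j$, except possibly for the last nontrivial layer.
\item For odd $j$, $H_*\Omega X_j$ and $H^*BX_j$ are even polynomial.
\item The algebra $H_*X_j$ is generated in degrees congruent to $j$ modulo $2p-2$.
\end{enumerate}
It is \emph{short} if the nontrivial layers lie among $2p-2$ consecutive values of $j$. We put $X_{[a,b]}=\Omega^\infty(M_b/M_{a-1})$.
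\end{defin}

\subsection{The dilatations}\label{dil}
Fix an odd $j$ and put
\[
W=\Omega X_j,\qquad W'=BX_j,\qquad Y=X_{j-1},\qquad Y'=X_{j+1}.
\]
These four spaces have even homology, so their $k$-homology is free. The attaching maps $W\to Y$ and $Y'\to W'$ give Hopf algebra maps
\[
f:K_*W\to K_*Y,\qquad f':K^*W'\to K^*Y'.
\]
The double suspension $\sigma^2:K_*W\to K_{*+2}W'$ gives pairings $\ang{x,\xi}_r=v^{2r}\xi(\sigma^2x)$, which vanish on decomposables in either variable.

We define increasing subalgebras $\cH_r\subset K_*W$ and $\cH'_r\subset K^*W'$, starting with $\cH_0=k_*W$ and $\cH'_0=k^*W'$. Given stage $r$, put
\begin{align*}
J_r&=\{x\in\cH_r^+: f(x)\in v\,k_*Y\},\qquad \cH_r^\sharp=\cH_r[v^{-1}J_r],\\
L_r&=\{x\in\cH_r^+: f(x)\in v^2k_*Y,\ \ \bar\Delta x\in v^2(\cH_r^\sharp\ot_R\cH_r^\sharp),\ \ \ang{x,J'_r}_r\subset vR\},\\
\cH_{r+1}&=\cH_r^\sharp[v^{-2}L_r].
\end{align*}
The objects $J'_r$, $L'_r$ and $\cH'_{r+1}$ are defined in the same way with the two sides interchanged. On the cohomological side, algebras and tensor products are $v$-adically completed.

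We will see that the reductions modulo $v$ of $f(\cH_r)$ and $f'(\cH'_r)$ are sub-Hopf algebras $B_r\subset H_*Y$ and $B'_r\subset H^*Y'$. Put
\[
Z_r=(H^*Y'\mm B'_r)^*\subset H_*Y',\qquad
O_r=J_r/\{x\in J_r:\ang{x,J'_r}_r\subset vR\},
\]
with the degrees in $O_r$ raised by $e_r$. To record the layers we write $B_r^{j-1}$, $O_r^j$ and $Z_r^{j+1}$.

\begin{thm}\label{main}
Let $X$ have a short Wilson filtration. For every $r\ge0$ there is an isomorphism of Hopf algebras
\[
E^{r+1}(X)\cong\bigotimes_{j\text{ even}}Z_r^j\mm B_r^j\ \ot\ \bigotimes_{j\text{ odd}}\Lambda(O_r^j).
\]
The differential and its dual satisfy
\[
d_{r+1}[x]=\pm[f(x)/v]\quad(x\in J_r),\qquad d_{r+1}^*[\xi]=\pm[f'(\xi)/v]\quad(\xi\in J'_r),
\]
and these formulas determine it. The module $k_*X$ is the direct sum of a free module with generator series $[E^\infty]$ and, for each $r\ge1$, a free $R/v^r$-module with generator series
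\begin{equation}\label{module}
\bigl([E^r]-[E^{r+1}]\bigr)/(1+t^{e_r}).
\end{equation}
The module $k^*X$ is the corresponding product of cyclic modules, with the generators of order $v^r$ raised in degree by $e_r$.
\end{thm}

\subsection{Closed formulas}
A \emph{thread} is an infinite sequence of symbols $x_0,x_1,\dots$. Each $x_i$ has a type, $y$ or $z$, a positive even degree $c_i$, and a length $r_i$. We require that $1\le r_0\le r_1\le\cdots$, and that the numbers
\[
w_i=\begin{cases}c_i+e_{r_i}&\text{for type }y,\\ c_i-e_{r_i}&\text{for type }z\end{cases}
\qquad\text{satisfy}\qquad w_{i+1}=w_i+(p-1)c_i .
\]
The picture is an odd generator $\omega_i$ of degree $w_i$, with $d_{r_i}\omega_i=x_i$ in type $y$ and $d_{r_i}x_i=\omega_i$ in type $z$. It is then replaced by $\omega_{i+1}=x_i^{p-1}\omega_i$.

A set of threads, together with further even symbols called \emph{survivors}, \emph{describes} $X$ if for all $r$
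\[
E^r(X)\cong T_p(\text{survivors})\ot\bigotimes_{\text{threads}}\Lambda(\omega_{i(r)})\ot T_p(x_i:i\ge i(r))
\]
as graded algebras. Here $i(r)$ is the least $i$ with $r_i\ge r$, and a thread with no such $i$ is omitted. Formula \eqref{module} then gives $k_*X$.

Let $a_i$ and $b_i$, for $i\ge0$, be exterior and polynomial variables, both of degree $2p^i$. Give $a_i$ \emph{level} $1$ and $b_i$ level $2$. Let $S$ raise all subscripts by one. Write a monomial as $u=a^Im$, where $I\subset\{0,\dots,n\}$ and $m$ involves none of $a_0,\dots,a_n$. Let $I_i\subset\{0,\dots,n\}$ be $I+i$ reduced modulo $n+1$. The \emph{thread of $u$} is
\begin{equation}\label{modpthread}
x_i=\begin{cases}a^{I_i\setminus\{n\}}\,b_i\,S^im,\ \text{ of type }y,&\text{if }n\in I_i,\\
a^{I_i}\,a_{n+i}\,S^im,\ \text{ of type }z,&\text{if }n\notin I_i.\end{cases}
\end{equation}
It has $r_0=1$, and the other lengths are as follows.
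\[
\begin{array}{c|cccc}
\text{types of }x_i,x_{i+1}&z,z&y,y&y,z&z,y\\ \hline
r_{i+1}&r_i&r_i+1&p^{i+1}-r_i&p^{i+1}+1-r_i
\end{array}
\]
Induction gives $r_i\le p^i$, so the lengths do not decrease. Comparing degrees shows that this is a thread, with $w_0=\deg u+1$.

\begin{thm}\label{modp}
For $2\le q\le2p-3$, the space $K(\Z/p,q)$ is described by the threads of the monomials of level $q-1$. The survivors are the monomials of level $q$ in $a_0,\dots,a_{n-1}$.
\end{thm}

Call a monomial \emph{admissible} if its largest subscript occurs on an $a$. Put
\[
h_l(\nu)=2\sum_{i=0}^{l-1}p^{\lfloor(\nu+i)/l\rfloor}.
\]

\begin{thm}\label{integral}
Let $n=1$ and $3\le q\le 2p-1$. Then $K(\Z,q)$ is described, with no survivors, by the following threads.
\begin{enumerate}
\item The threads of the admissible monomials of level $q-2$ whose largest subscript is at least $2$.
\item If $q=2l$, one thread for each $0\le\nu_0\le l-2$. Its terms have type $y$, and with $\nu_i=\nu_0+i(l-1)$,
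\[
c_i=h_l(\nu_i),\qquad r_0=1,\qquad r_{i+1}=r_i+p^{\lceil\nu_i/l\rceil}.
\]
\item If $q=2l+1$, one thread for each $1\le\nu_0\le l+1$. Its terms have type $z$, and with $\nu_i=\nu_0+i(l+1)$,
\[
c_i=2+h_l(\nu_i),\qquad r_0=p^{\lfloor(\nu_0-1)/l\rfloor},\qquad r_{i+1}=r_i+p^{1+\lfloor\nu_i/l\rfloor}-1.
\]
\end{enumerate}
\end{thm}

The sequences in (2) and (3) are threads because $h_l(\nu+l)=ph_l(\nu)$ and $h_l(\nu+1)-h_l(\nu)=p^{\lfloor\nu/l\rfloor}N$.

\subsection{Illustration}
For $K(\Z/p,2)$ and $0\le i\le n$, the terms of type $y$ in the thread of $a_{n-i}$ are $b_i,b_{i+n+1},\dots$. The first has length $\rho(i)=p^i$. It is followed by $n$ terms of length $p^{i+1}-\rho(i)$, and then by $b_{i+n+1}$ with the length \eqref{drw}. These are the numbers $\rho_n(i)$ and $\rho_n(i+1/2)$ of \cite{DRW}.

For $K(\Z,4)$ with $p=3$ and $n=1$, the thread in (2) has degrees $4,8,12,24,36,\dots$ and lengths $1,2,5,8,17,\dots$.

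\section{Spectral sequence notation}\label{notation}

A class in $H_*X$ survives to $E^r$ exactly when it lifts to $(k/v^r)_*X$. It is zero there exactly when it lifts to an element of $k_*X$ killed by $v^{r-1}$. The cohomology spectral sequence is the dual one. Each page has a K\"unneth isomorphism, so for a connected infinite loop space each page is a differential Hopf algebra.

A bounded below graded $R$-module of finite type is a sum of cyclic modules. Hence the $k$-module $k\wedge X_+$ is a wedge of suspensions of $k$ and of the $k/v^r$. This gives the assertions about modules in Theorem \ref{main}.

Let $Y\to X$ be a map with $H_*Y$ even. Suppose that $s\in k_{\rm odd}(X,Y)$ has $\partial s=v^ry$ with $r\ge1$. The reduction of $s$ comes from a unique class in $H_*X$. This class survives to an element $[s]\in E^r$, and $d_r[s]=\pm[y]$. Since $k_*Y$ is even and free, $k_{\rm odd}X$ and $k_{\rm odd}(X,Y)$ have the same $v$-torsion. Therefore
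\begin{equation}\label{zero}
[s]=0\text{ in }E^r\iff v^{r-1}s\in v^rk_{\rm odd}(X,Y).
\end{equation}

\section{Preliminaries on Hopf algebras}\label{prelim}

Let $E$ be a connected Hopf algebra of finite type over $\F_p$. We use the following facts from \cite{MM}. There is a natural splitting $E=A(E)\ot\Lambda(O(E))$, where $A(E)$ is even and $O(E)$ is the space of odd primitives. The algebra $E$ is free over each sub-Hopf algebra. A sub-Hopf algebra of an even polynomial one is even polynomial. We abbreviate $A(H_*X)$ and $O(H_*X)$ to $A(X)$ and $O(X)$.

Frobenius and Verschiebung preserve even degrees modulo $2p-2$. So by \cite{Sc} there is a natural splitting $E=\bigotimes_{j\in\Z/(2p-2)}E\ang j$, where the primitives and indecomposables of $E\ang j$ have degrees congruent to $j$.

For an even Hopf algebra $B$, define $\chi(B)=\sum m_ct^c$ by $[B]=\prod(1-t^c)^{-m_c}$. This is additive in extensions. It equals $[QB]$ if $B$ is polynomial, and it equals $t^c-t^{pc}$ if $B=T_p(x)$ with $|x|=c$.

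\begin{lemma}\label{page}
Let $E=A\ot\Lambda(O)$ be a differential Hopf algebra in which $d$ lowers degree by an odd number $e$. Let $B\subset A$ and $B'\subset A^*$ be generated by $dO$ and $d^*O^*$, and put $Z=(A^*\mm B')^*$. Then $d$ is determined by $d|O$ and $d^*|O^*$, we have $B\subset Z$, and the homology $HE$ satisfies
\[
A(HE)=Z\mm B,\qquad [O(HE)]=[O]-t^e\chi(B)-t^{-e}\chi(B').
\]
If $e\equiv1\bmod 2p-2$, then a map that is an isomorphism on $O\ang j$, $B\ang{j-1}$ and $B'\ang{j+1}$ induces an isomorphism on $O(HE)\ang j$.
\end{lemma}

\begin{proof}
The differential induces maps $QA\to O\to PA$. Choose a basis $\{\omega_i\}$ of $O$, and let $D_i$ be cap product with the primitive $d^*\omega_i^*$. Since $d$ is a derivation and a coderivation, $da=\sum\pm\omega_iD_ia$ for $a\in A$. The equation $d^2=0$ on $O$ gives $B\subset Z$. On $A$ it says that the convolution of $A\to QA\to O\to PA$ with the identity is zero, so this composite is zero.

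Write $O=O_1\oplus O_2$, where $O_1$ is the image of $QA$. As a differential algebra,
\[
E=(A\ot\Lambda O_1)\ot_B(B\ot\Lambda O_2).
\]
The second factor is a Koszul complex. The Hopf kernel of $\mathrm{Sym}(dO)\to B$ is polynomial, so the homology of this factor is exterior, with generator series $[O_2]-t^e\chi(B)$. The dual of the first factor is $A^*\ot_{B'}(B'\ot\Lambda O_1^*)$. In the same way, the first factor has homology $Z\ot\Lambda$, with exterior generator series $[O_1]-t^{-e}\chi(B')$. This is free over $B$, and the K\"unneth theorem gives $HE$.

The new odd generators come from the two Koszul complexes $B\ot\Lambda O_2$ and $B'\ot\Lambda O_1^*$. These split according to $j$, which proves the last assertion.
\end{proof}

The next lemma is of the kind studied by Moore and Smith \cite{MS}.

\begin{lemma}\label{fib}
Let $U_1\to U_2\to U_3$ be a fibration of connected infinite loop spaces.
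\begin{enumerate}
\item Suppose $H_*U_1$ is even polynomial, and let $B$ be the Hopf kernel of $H_*U_1\to H_*U_2$. Then $H_*U_1\mm B\to A(U_2)\to A(U_3)$ is short exact, and $O(U_2)\to O(U_3)$ is injective with cokernel series $t\chi(B)$.
\item Suppose $H^*U_3$ is even polynomial, and let $B'$ be the Hopf kernel of $H^*U_3\to H^*U_2$. Then $A(U_1)\to A(U_2)\to(H^*U_3\mm B')^*$ is short exact, and $O(U_1)\to O(U_2)$ is onto with kernel series $t^{-1}\chi(B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we claim that page $s$ of the Serre spectral sequence is
\[
A(U_3)\ot\Lambda(O_s)\ot H_*U_1\mm B_s,
\]
where $O_s\subset O(U_3)$ and $B_s$ is generated in degrees below $s-1$. The odd primitives lie on the base line and cannot be hit. By Lemma \ref{page}, the differential is therefore determined by the transgression on $O_s$ in degree $s$. Adjoining lifts of a basis of its image to $B_s$ gives a sub-Hopf algebra $B_{s+1}$. This is polynomial, and for degree reasons the adjoined elements are new polynomial generators. So no new odd classes appear, and the claim follows by induction. Passing to the limit gives (1). The same argument in cohomology gives (2).
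\end{proof}

\section{The spectral sequence for three layers}\label{three}

In this section $j$ is odd and $X=X_{[j-1,j+1]}$. We may assume that $X_j$ is nontrivial. Put $X^-=X_{[j-1,j]}$ and $X^+=X_{[j,j+1]}$. There are fibrations
\begin{equation}\label{four}
\begin{gathered}
W\to Y\to X^-,\qquad X^-\to X\to Y',\\
Y\to X\to X^+,\qquad X^+\to Y'\to W'.
\end{gathered}
\end{equation}
The first gives a $k_*W$-linear map $\iota:\tilde k_*W\to k_{*+1}(X^-,Y)$ with $\partial\iota=f$. The last gives a $k^*W'$-linear map $\iota':\tilde k^*W'\to k^*(Y',X^+)$ lifting $f'$.

Each homological statement below has a \emph{mirror image} with the same proof. In it, $k_{\rm odd}(X,Y)$ becomes $k^{\rm even}(Y',X)$, the map $\partial$ becomes restriction to $Y'$, and $X^-$ becomes $X^+$. Pontryagin products become cup products, and diagonal maps become multiplication maps. Algebras are completed and maps are continuous.

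For $s_1,s_2\in k_{\rm odd}(X,Y)$ we have
\[
(\partial s_1)s_2=(\partial s_2)s_1,
\]
since the difference is the image of the boundary of $s_1\times s_2$. The augmentation ideal of a polynomial algebra is presented by the Koszul relations. So suppose $\cH$ is a polynomial algebra with a map $f:\cH\to k_*Y$, and assign to each generator $x$ an element $v^rs$ with $\partial s=v^rf(x)$. This assignment extends uniquely to an $\cH$-linear map $\cH^+\to v^rk_{\rm odd}(X,Y)$. We call this the \emph{extension principle}. It also applies to the pair $(X^2,Y^2)$.

\begin{prop}\label{induction}
For every $r\ge0$ the following statements hold, as do the mirror images of (a) and (b).
\begin{enumerate}
\item[(a)] $\cH_r$ is a polynomial $R$-algebra with finitely many generators below any given degree. It is closed under $\Delta$, and $f(\cH_r)\subset k_*Y$.
\item[(b)] There is an $\cH_r$-linear map $\iota_r:\cH_r^+\to v^rk_{\rm odd}(X,Y)$ such that $\iota_r(x)$ comes from an element of $k_*(X^-,Y)$ that equals $v^{2r}\iota(x)$ after inverting $v$. Moreover $\Delta_*\iota_r=\iota_r^{(2)}\Delta$. Here $\iota_r^{(2)}$ is the linear map on $(\cH_r\ot\cH_r)^+$ obtained from $\iota_r$ on the two axes by the extension principle.
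\item[(c)] The pairing $\ang{\,,}_r$ takes $\cH_r\times\cH'_r$ into $R$. It induces a perfect pairing of $Q_r=Q(\cH_r/v)$ with $Q'_r=Q(\cH'_r/v)$.
\item[(d)] The maps $Y\to X\to Y'$ give a short exact sequence $H_*Y\mm B_r\to A(E^{r+1})\to Z_r$, and
\[
[O(E^{r+1})]=t^{e_r}[Q_r]-t^{e_r}\chi(B_r)-t^{-e_r}\chi(B'_r).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $r=0$, (a) is clear and (b) holds with $\iota_0$ induced by $\iota$. The path fibrations show that suspension gives $QH_*W\cong O(X_j)$ and $QH^*W'\cong O(X_j)^*$, which is (c). Lemma \ref{fib}, applied to the fibrations \eqref{four}, gives (d).

Assume the proposition for $r$. By (b), if $\iota_r(x)=v^rs$, then $\partial s=v^rf(x)$. For $x\in J_r$ we therefore get a class $[x]=[s]\in E^{r+1}$. It is independent of $s$ by \eqref{zero}, and
\begin{equation}\label{diff}
d_{r+1}[x]=\pm[f(x)/v].
\end{equation}
Similarly $\xi\in J'_r$ gives a class $[\xi]$ in the dual of $E^{r+1}$.

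\emph{Step 1. The pairing.} Let $\Phi$ be the fiber of the stable map $X/Y\to Y'$. It is also the cofiber of $Y\to\Sigma^{-1}(Y'/X)$. There are stable maps
\[
\Sigma W\to X^-/Y\to\Phi\to\Sigma^{-1}(Y'/X^+)\to\Sigma^{-1}W',\qquad
\Sigma^{-1}Y'\to\Phi\to\Sigma Y.
\]
Up to sign, the first composite is the double suspension and the second is zero. The two mixed composites through $\Phi$ are the attaching maps.

Let $x\in\cH_r^+$ and $\xi\in\cH_r'^+$, and write $\iota_r(x)=v^rs$ and $\iota'_r(\xi)=v^rs'$. Since $Y$ and $Y'$ have even homology, $s$ and $s'$ lift to $\tilde s\in k_*\Phi$ and $\tilde s'\in k^*\Phi$. Now invert $v$. By (b), $v^r\tilde s$ is the sum of the images of $v^{2r}x$ and of some $z\in k_*Y'$. Likewise $v^r\tilde s'$ is the sum of the images of $v^{2r}\xi$ and of some $\eta\in k^*Y$. Hence
\[
\tilde s'(\tilde s)=\pm\ang{x,\xi}_r\pm\eta(fx)\pm(f'\xi)(z).
\]
Thus $\ang{x,\xi}_r\in R$, and this has used only (a) and (b). If $x\in J_r$ and $\xi\in J'_r$, the last two terms vanish modulo $v$, and the left side reduces to the pairing of the classes in $X$. So
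\begin{equation}\label{pair}
[\xi]([x])\equiv\pm\ang{x,\xi}_r\pmod v.
\end{equation}

\emph{Step 2. Coordinates.} The Hopf algebra $B_r$ is even polynomial. Choose generators of $\cH_r$ that map to polynomial generators of $B_r$, and say that they have \emph{kind} $0$. Subtract polynomials in these from the remaining generators, so that the latter generate $J=\ker(\cH_r/v\to B_r)$.

Now $J/J^2$ is a Hopf module over $B_r$. Its coinvariants therefore map isomorphically onto $U=J/J(\cH_r/v)^+\subset Q_r$. By a triangular change we can make the remaining generators coinvariant. By cocommutativity they then satisfy
\begin{equation}\label{inv}
\bar\Delta x\in\mathfrak J^2+v(\cH_r\ot\cH_r)^+,
\end{equation}
where $\mathfrak J$ is the ideal of $\cH_r\ot\cH_r$ generated by the two copies of these generators. Define $U'\subset Q'_r$ by the mirror construction.

\emph{Step 3. The odd generators.} We have $(f\ot f)(\mathfrak J)\subset vk_*(Y^2)$. So for $x$ as in \eqref{inv}, $\iota_r^{(2)}(\bar\Delta x)$ is divisible by $v^{r+1}$. By (b) and \eqref{zero}, $[x]$ is primitive. Since $B_r^+$ vanishes in $E^{r+1}$, the rule $x\mapsto[x]$ factors through a map
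\[
\kappa:U\to O(E^{r+1}).
\]
By \eqref{pair}, its kernel lies in the annihilator $U'^\perp\subset Q_r$. By (c),
\[
t^{e_r}[U]=t^{e_r}([Q_r]-\chi(B_r)),\qquad t^{e_r}[U'^\perp]=t^{-e_r}\chi(B'_r).
\]
By (d), the difference of these series is exactly $[O(E^{r+1})]$. It follows that $U'^\perp\subset U$, and that $\kappa$ is onto with kernel $U'^\perp$. Thus
\begin{equation}\label{odd}
O(E^{r+1})\cong U/U'^\perp=O_r.
\end{equation}
Make a linear change so that some of the generators of $J$ form a basis of $U'^\perp$. These have \emph{kind} $2$, and the others have \emph{kind} $1$.

\emph{Step 4. The second division.} Let $x$ have kind $2$, and write $f(x)=vy$. Since $[x]=0$, \eqref{zero} gives $\iota_r(x)=v^{r+1}s$. Then $\partial s=v^ry$, so the reduction $\bar y$ vanishes in $E^{r+1}$. By (d), it vanishes in $H_*Y\mm B_r$. By \eqref{inv}, $\bar\Delta\bar y\in B_r^+\ot B_r^+$. Thus $\bar y$ lies in the Hopf kernel of $H_*Y\to H_*Y\mm B_r$, which is $B_r$.

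We can therefore subtract from $x$ a multiple $vP$, with $P$ a polynomial in the generators of kind $0$, to arrange that
\begin{equation}\label{twice}
f(x)\in v^2k_*Y,\qquad \iota_r(x)\in v^{r+1}k_{\rm odd}(X,Y).
\end{equation}
Applying $f\ot f$ to \eqref{inv} now shows that $\bar\Delta x\in(v,\mathfrak J)^2$.

The algebra $\cH_r^\sharp$ is obtained by dividing the generators of kinds $1$ and $2$ by $v$. So $(v,\mathfrak J)^2$ is the intersection of $\cH_r\ot\cH_r$ with $v^2(\cH_r^\sharp\ot\cH_r^\sharp)$. Hence the generators of kind $2$ lie in $L_r$.

Conversely, an element of $L_r$ is coinvariant in $J/J^2$, and its class lies in $U'^\perp$. After subtracting generators of kind $2$, it has the form $vh$ modulo $J_r^2$. The condition on $f$ forces $h\in J_r$, so the element then lies in $v^2\cH_r^\sharp$. We conclude that
\[
\cH_{r+1}=R[\,x/v^m: x\text{ a generator of kind }m\,].
\]
It is closed under $\Delta$, because $\bar\Delta x\in(v,\mathfrak J)^m$ for $x$ of kind $m$. This proves (a) for $r+1$.

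\emph{Step 5. The next stage.} For a generator $x$ of kind $m$ put
\[
\iota_{r+1}(x/v^m)=v^{2-m}\iota_r(x).
\]
By \eqref{twice} this is divisible by $v^{r+1}$, so the extension principle defines $\iota_{r+1}$. The first part of (b) holds on generators, and hence everywhere. Checking on monomials gives $\iota_{r+1}^{(2)}(h)=\iota_r^{(2)}(v^2h)$ whenever both sides are defined. For a new generator $x$ we get
\[
\Delta_*\iota_{r+1}(x)=\Delta_*\iota_r(v^2x)=\iota_r^{(2)}(v^2\Delta x)=\iota_{r+1}^{(2)}(\Delta x).
\]
This proves (b). The new pairing is then integral by Step 1.

Let $x$ and $\xi$ be generators of $\cH_r$ and $\cH'_r$ of kinds $m$ and $m'$. Modulo $v$, the old pairing vanishes if $m+m'>2$ and is perfect on each block with $m+m'=2$. Also
\[
\ang{x/v^m,\xi/v^{m'}}_{r+1}=v^{2-m-m'}\ang{x,\xi}_r.
\]
So the new pairing vanishes modulo $v$ if $m+m'<2$, and it has the same blocks with $m+m'=2$. This proves (c).

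Finally apply Lemma \ref{page} to $E^{r+1}$. By \eqref{diff} and \eqref{odd}, its subalgebra $B$ lies in $B_{r+1}\mm B_r$. By (b), $v^{r+1}f(\cH_{r+1}^+)$ maps to zero in $k_*X$, so $B_{r+1}$ maps trivially to $E^{r+2}$. Hence $B=B_{r+1}\mm B_r$, and likewise $B'=B'_{r+1}\mm B'_r$. This gives the exact sequence in (d). Counting generators by kind gives
\[
t^{e_{r+1}}[Q_{r+1}]=t^{e_{r+1}}\chi(B_r)+[O(E^{r+1})]+t^{-e_{r+1}}\chi(B'_r).
\]
With Lemma \ref{page}, this gives the formula in (d).
\end{proof}

The sequence in (d) splits by degrees modulo $2p-2$. Together with \eqref{diff} and \eqref{odd}, this proves Theorem \ref{main} for three layers.

\section{From three layers to many}\label{many}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[j_0,j_1]$ consist of $2p-2$ integers and contain the indices of all nontrivial layers. We use these integers to name the factors $\ang j$. We claim that for all even $a\le b$ and all $j\in[j_0,j_1]$:
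\begin{enumerate}
\item $E^r(X_{[a,b]})\ang j$ is trivial unless $a\le j\le b$;
\item $E^r(X_{[a,b]})\ang j\to E^r(X_{[a,b+2]})\ang j$ is an isomorphism for $j<b$ and is onto for $j=b$;
\item $E^r(X_{[a-2,b]})\ang j\to E^r(X_{[a,b]})\ang j$ is an isomorphism for $j>a$ and is injective for $j=a$.
\end{enumerate}
For $r=1$, statements (1) and (2) follow from Lemma \ref{fib} applied to
\[
\Omega X_{b+1}\to X_{[a,b]}\to X_{[a,b+1]},\qquad X_{[a,b+1]}\to X_{[a,b+2]}\to X_{b+2}.
\]
For (3), use $X_{a-2}\to X_{[a-2,b]}\to X_{[a-1,b]}$ and $X_{[a-1,b]}\to X_{[a,b]}\to BX_{a-1}$. If $X_{a-2}$ is the last nontrivial layer, (3) already follows from (1).

Assume the claim for $r$. The differential is determined by maps from the indecomposables of each $\ang j$ to the primitives of $\ang{j-1}$. The map from $\ang{j_0}$ to $\ang{j_1}$ is zero. Indeed, if $j_0$ is even, its source comes from $H_*X_{j_0}$ by (2). Otherwise $j_1$ is even, and its target injects into $H_*X_{j_1}$ by (3).

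In the notation of Lemma \ref{page}, the map in (2) is thus an isomorphism on $B\ang j$ for even $j<b$ and on $B'\ang j$ for even $j\le b$. That lemma gives (2) for $r+1$. Statement (3) is dual, and (1) is immediate.

For odd $j$ the claim identifies $E^{r+1}(X)\ang j$ with $E^{r+1}(X_{[j-1,j+1]})\ang j=\Lambda(O_r^j)$. For even $j$ it identifies $E^{r+1}(X)\ang j$ with the image of
\[
Z_r^j=E^{r+1}(X_{[j-2,j]})\ang j\longrightarrow E^{r+1}(X_{[j,j+2]})\ang j=H_*X_j\mm B_r^j.
\]
The composite $\Omega X_{j+1}\to X_j\to BX_{j-1}$ is null, so $B_r^j\subset Z_r^j$ and the image is $Z_r^j\mm B_r^j$. The formulas for the differentials follow by naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
For even $i>0$, both $H_*\ul{BP}_i$ and $H^*\ul{BP}_i$ are even polynomial, with generators in degrees congruent to $i$ modulo $2p-2$ \cite{W1,RW1}. Put $g(d)=2(1+p+\dots+p^d)$. For $i\le g(d)$, the space $\ul{BP\ang d}_i$ is a retract of $\ul{BP}_i$, and for $i<g(d)$ it is a retract as an $H$-space \cite{W2}.

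For (1), realize a minimal free resolution of $\pi_*M$ by a filtration of $M$, as in \cite[IV.5]{EKMM}.

For (2), take $d=h+\max(0,q-g(h))$. Filter $\Sigma^qBP\ang d/(v_{h+1},\dots,v_d)$ by Koszul degree, putting Koszul degree $\alpha$ in layer $q+\alpha$. There are $d-h+1\le2p-2$ layers. They are products of spaces $\ul{BP\ang d}_i$ with $i\le g(d)$, and equality can occur only in the last layer.

For $K(\Z/p^e,q)$, use $\Sigma^qBP\ang d/(p^e,v_1,\dots,v_d)$ with $d=q-1$ in the same way. It has $q+1$ layers. Taking products gives (3).
\end{proof}

\section{Degree estimates and threads}\label{threads}

\subsection{Dieudonn\'e modules}
Let $U$ be a connected infinite loop space with even homology. Setting $v=1$ in $K_*U$ gives an irreducible Hopf algebra $H$ over $\F_p$, graded modulo $N$. Filter it by saying that $\deg h\le c$ if $h$ comes from $k_{\le c}U$. Then $\gr H=H_*U$.

The Dieudonn\'e module $D(U)=D(H)$ is the group of finite Witt covectors $x=(\dots,x^{(1)},x^{(0)})$ with entries in $H^+$ such that $\Delta x=x\ot1+1\ot x$. It has operators $F$ and $V$ with $FV=VF=p$, and $D$ is exact; see \cite[Ch.~V]{DG} and \cite{SW}. Put $\deg x=\max_l p^l\deg x^{(l)}$. For $H$ and its sub-Hopf algebras,
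\begin{equation}\label{gr}
\gr D(H)=D(\gr H).
\end{equation}
Indeed, lift a homogeneous element of $D(\gr H)$ entry by entry. Its failure to be additive is a symmetric $2$-cocycle of lower degree. The leading term of this cocycle is a coboundary, because Witt covectors are injective for unipotent commutative groups \cite[V, \S1]{DG}. Correct the lift and repeat.

From now on covectors are homogeneous modulo $N$, and each stated bound on the degree of a covector is congruent to that degree.

In the setting of \S\ref{dil}, write $\delta$ for both attaching maps $D(W)\to D(Y)$ and $D(Y')\to D(W')$. Define $b_0:D(W)\to D(W')$ by $b_0u=(\dots,0,\sigma^2u^{(0)})$, so that $b_0F=0$.

For $u\in D(W)$, define $|u|_r$ like $\deg u$, with $\cH_r$ in place of $k_*W$. For $s\in D(W')$, define $|s|'_r$ using the algebra of elements of $K_*W'$ that pair with $\cH'_r$ into $R$. Both equal $\deg$ when $r=0$. Both are ultrametric, since the Witt addition polynomials are homogeneous. Also $|Fu|_r\le p|u|_r$ and $|u|_{r+1}\le|u|_r$.

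\begin{lemma}\label{est}
Let $u\in D(W)$, $s\in D(W')$ and $z\in D(Y')$.
\begin{enumerate}
\item $|u|_{r+1}\le\max(|u|_r-N,\ \deg\delta u)$.
\item $|b_0u|'_r\le|u|_r+2e_r$ and $|\delta z|'_r\le\deg z$.
\item $|s|'_{r+1}\le\max(|s|'_r+2N,\ p\,|Vs|'_{r+1})$.
\item If $|u|_r\le c$, $\deg\delta u\le c-2N$ and $|b_0u|'_{r+1}\le c+2e_r$, then $|u|_{r+1}\le c-2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequality (1) holds for each entry, already for degrees measured in $\cH_r^\sharp$. Part (2) follows from Proposition \ref{induction}(a),(c) and their mirror images.

For (3), pair $s^{(0)}$ with $\cH'_{r+1}$. The generators of this algebra lie in $v^{-2}\cH'_r$. The values on decomposables are given by $\bar\Delta s^{(0)}$, which is a homogeneous polynomial in the entries of $Vs$.

For (4), the entry $u^{(l)}$ with $l\ge1$ has degree at most $(c-2N)/p^l$ in $\cH_r^\sharp$, by the entrywise form of (1). So $u^{(0)}$, placed in degree $c$, satisfies the coproduct condition in the definition of $L_r$. The last two hypotheses give the other two conditions.
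\end{proof}

\subsection{Realizing a thread}
A \emph{realization} of a thread assigns to each symbol $x_i$ a covector of degree at most $c_i$, in $D(Y)$ for type $y$ and in $D(Y')$ for type $z$. We also call this covector $x_i$, and its \emph{leading term} is its class in $\gr_{c_i}$. We require the following conditions, in which signs are ignored.

\begin{enumerate}
\item[(S)] If $x_0$ has type $y$, then $x_0=\delta u$ with $\deg u\le w_0-1$. If it has type $z$, then either $\delta x_0=b_0u$ with $\delta u=0$ and $\deg u\le w_0-1$, or $r_0=1$ and $\deg\delta x_0\le w_0+1$.
\item[(Y)] If $x_i$ has type $y$, there is $\theta\in D(W)$ with $\deg\theta\le pc_i$ and the following property. If $x_{i+1}$ has type $y$, then $x_{i+1}=Fx_i-\delta\theta$. Otherwise $Fx_i=\delta\theta$ and $\delta x_{i+1}=b_0\theta$.
\item[(Z)] If $x_i$ has type $z$, there is an equation $\delta z=s+b_0u$ with
\[
Vs=\delta x_i,\quad \deg z\le pc_i,\quad \deg s\le p(w_i+1),\quad \deg u\le pc_i-2.
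\]
If $x_{i+1}$ has type $y$, then $x_{i+1}=\delta u$. Otherwise $\delta u=0$ and $\delta x_{i+1}=s$.
\end{enumerate}

\begin{prop}\label{bounds}
In a realized thread, the leading term of $x_i$ lies in $D(B_{r_i})$ for type $y$, and in $D(Z_{r_i-1})$ for type $z$.
\end{prop}

\begin{proof}
We prove the following by induction on $i$.
\begin{itemize}
\item In type $y$, $x_i=\delta u$ for some $u$ with $|u|_{r_i}\le c_i$.
\item In type $z$, $|\delta x_i|'_r\le w_i+e_r$ for $0\le r\le r_i$.
\end{itemize}
This suffices. In type $y$ that is clear. In type $z$, taking $r=r_i-1$ shows that the leading term is killed by $H_*Y'\to(B'_r)^*$, whose Hopf kernel is $Z_r$.

The case $i=0$ follows from (S) and Lemma \ref{est}(1),(2). For the inductive step put $\rho=r_i$, $c=pc_i$ and $w=w_{i+1}$.

Suppose $x_i=\delta u$ has type $y$, so that $w=c+e_\rho$. Put $u_1=Fu-\theta$. Then $|u_1|_\rho\le c$, and Lemma \ref{est}(1) gives
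\[
|u_1|_r\le\max(w-e_r,\ \deg\delta u_1)\qquad(r\ge\rho).
\]
This settles a successor of type $y$. For a successor of type $z$, we have $\delta u_1=0$ and $b_0u_1=-b_0\theta$. Lemma \ref{est}(2) gives $|b_0\theta|'_r\le w+e_r$ for $r\ge\rho$. For $r\le\rho$ it gives $|b_0\theta|'_r\le c+2e_r\le w+e_r$.

Suppose $x_i$ has type $z$, so that $w=c-e_\rho$. We know that $|Vs|'_r\le c_i-(\rho-r)N$ for $r\le\rho$, and that $\deg s\le c-p\rho N$. By Lemma \ref{est}(3) and induction on $r$,
\[
|s|'_r\le c-2(\rho-r)N\le w+e_r\qquad(r\le\rho).
\]
Hence $|b_0u|'_r=|\delta z-s|'_r\le c$ for $r\le\rho$. For either type of successor $\deg\delta u\le c-2e_\rho$, because $r_{i+1}\ge\rho$. Repeated use of Lemma \ref{est}(4) gives $|u|_\rho\le c-2e_\rho$. Then part (1) gives
\[
|u|_r\le\max(w-e_r,\ \deg\delta u)\qquad(r\ge\rho).
\]
This settles a successor of type $y$. For type $z$, part (2) gives $|s|'_r=|\delta z-b_0u|'_r\le w+e_r$ for $r\ge\rho$.
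\end{proof}

These bounds are one-sided. A count of odd generators shows when they are exact.

\begin{prop}\label{count}
Let $X$ have a short Wilson filtration, and suppose that $p$th powers of positive degree classes vanish in $H_*X$. Suppose that $D(A(X))=\bigoplus_jD(Z_0^j)/D(B_0^j)$ has a basis consisting of the leading terms of some realized threads and of some $\delta$-cycles, which we take as survivors. Suppose also that
\begin{enumerate}
\item $\sum_{\rm threads}t^{w_0}=[O(X)]$;
\item the leading term of every $\delta$-boundary in $\bigoplus_{j\ \rm even}D(X_j)$ maps into the span of the terms of type $y$;
\item there are $m<\infty$ survivors, and $K_*X$ has rank $p^m$.
\end{enumerate}
Then these threads and survivors describe $X$.
\end{prop}

\begin{proof}
Write $B_r$ and $Z_r$ for the tensor products over all even layers. Put $B_\infty=\bigcup B_r$ and $Z_\infty=\bigcap Z_r$. We have $B_\infty\subset\gr(\operatorname{im}f)$. So by \eqref{gr}, (2) and Proposition \ref{bounds}, the terms of type $y$ form a basis of $D(B_\infty\mm B_0)$. The survivors lie in $D(Z_\infty)$. By (3) they form a basis of $D(Z_\infty\mm B_\infty)$, and $O(E^\infty)=0$. Thus the terms of type $z$ form a basis of $D(Z_0\mm Z_\infty)$.

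In each degree, list the actual lengths of the differentials, as given by the flags $D(B_r)$ and $D(Z_r)$, and match them in increasing order with the terms of each type. Proposition \ref{bounds} shows that the actual length $\tilde r(x)$ assigned to a term $x$ satisfies $\tilde r(x)\le r(x)$ in type $y$ and $\tilde r(x)\ge r(x)$ in type $z$. In both cases the corresponding odd degree satisfies $\tilde w(x)\le w(x)$.

Sum the formula of Lemma \ref{page} over all pages. The sum is finite in each degree, since each degree is involved in only finitely many nonzero differentials. We get
\[
\sum_xt^{\tilde w(x)}(1-t^{(p-1)c(x)})=[O(X)]=\sum_xt^{w(x)}(1-t^{(p-1)c(x)}).
\]
The second equality holds by (1), because the sum telescopes along each thread. If $\tilde w(x)<w(x)$ for some $x$, the least such $\tilde w(x)$ has a larger coefficient on the left than on the right. So all lengths agree, and Lemma \ref{page} gives every page.
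\end{proof}

\section{Eilenberg-Mac\,Lane spaces}

\subsection{A small complex}
Let $\cD=\bigoplus_{m\in\Z}D(\ul{BP}_{2m})$, using identity components. By \cite{Go,BL}, the circle product makes $\cD$ a commutative $BP_*$-algebra without unit, on which $V$ is an algebra map. In this section the $v_l$ are the elements of $BP_*$; the coefficient $v$ has been set to $1$. The universal example of the product is bigraded, so the product is compatible with degrees and leading terms. The map $x\mapsto x^{(0)}$ from $\gr\cD$ to $QH_*\ul{BP}_{2*}$ is multiplicative.

By \eqref{gr}, choose $b_i\in D(\mathbb CP^\infty)$ of degree $2p^i$, with $Vb_i=b_{i-1}$ and $b_0$ the bottom class. Put $b_i=0$ for $i<0$. Since $[p](x)=x^{p^n}$, we have $pb_i=b_{i-n}$ in $D(\mathbb CP^\infty)$. We also write $b_i$ for the image in $D(\ul{BP}_2)$. Multiplication by $b_0$ is the map of Section \ref{threads}.

We need the following results of \cite[\S\S3--4]{RW1}. The ring $QH_*\ul{BP}_{2*}$ is the quotient of $\F_p[v_1,v_2,\dots,b_0,b_1,\dots]$ by a regular sequence $\varrho_1,\varrho_2,\dots$. The relation $\varrho_i$ has degree $2p^i$, lies on $\ul{BP}_2$, and satisfies
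\[
\varrho_i\equiv\sum_{l=1}^iv_lb_{i-l}^{p^l}\pmod{(v_1,v_2,\dots)^2}.
\]
Moreover $b_0:QH_*\ul{BP}_{2*}\to PH_*\ul{BP}_{2*+2}$ is an isomorphism.

Form the Koszul complex $\cD\ot\Lambda(\tau_1,\tau_2,\dots)$ with $\delta\tau_l=v_l$. It is a sum of subcomplexes indexed by \emph{weight}, where the one of weight $m$ ends in $D(\ul{BP}_{2m})$. The next lemma is a filtered form of Goerss's description of the Dieudonn\'e ring \cite{Go}.

\begin{lemma}\label{small}
Give $\alpha_i$ and $b_i$ weight $1$ and degree $2p^i$, and put $\delta\alpha_i=pb_i-b_{i-n}$ and $V\alpha_i=\alpha_{i-1}$. In positive weights there is a multiplicative filtered quasi-isomorphism
\[
\Z_{(p)}[b_0,b_1,\dots]\ot\Lambda(\alpha_0,\alpha_1,\dots)\longrightarrow\cD\ot\Lambda(\tau_1,\tau_2,\dots)
\]
that commutes with $V$, fixes each $b_i$, and sends $\alpha_0$ to $0$.
\end{lemma}

\begin{proof}
Let $\Pi=BP_*[b_0,b_1,\dots]$, which maps to $BP_*\oplus\cD$. By the description of the primitives, each element of $\ker V\subset\cD$ comes from an element of $b_0\Pi$ of the same degree.

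We construct relations $\gamma_i\in\Pi$ of weight $1$ and degree $2p^i$, with $V\gamma_i=\gamma_{i-1}$. Start with $\gamma_0=pb_0$. The image of $S\gamma_{i-1}$ lies in $\ker V$, so subtracting an element of $b_0\Pi$ gives $\gamma_i$. Mapping to $D(\mathbb CP^\infty)$ and adjusting by a multiple of $pb_0$, we can arrange that
\[
\gamma_i=pb_i-b_{i-n}+\sum_{l\ge1}v_l\gamma_{il},\qquad V\gamma_{il}=\gamma_{i-1,l}.
\]
Here each monomial is assigned to the first $v_l$ that divides it.

Let $\bar\gamma_i$ be the leading term. Since $pb_1=Fb_0\ne0$ in $\gr\cD$, the monomial $v_1b_0^p$ has unit coefficient in $\bar\gamma_1$. So $v_1b_{i-1}^p$ has unit coefficient in $\bar\gamma_i$. It occurs in no multiple of $\varrho_1,\dots,\varrho_{i-1}$. Hence, modulo $p$, the elements $\bar\gamma_1,\dots,\bar\gamma_i$ generate $(\varrho_1,\dots,\varrho_i)$.

On $\bar\Pi=\Pi/(\bar\gamma_0,\bar\gamma_1,\dots)$ the map $V$ is onto. Its kernel $b_0\bar\Pi$ is a quotient of $\bar\Pi/p=QH_*\ul{BP}_{2*}$. So $\bar\Pi\to BP_*\oplus\gr\cD$ is an isomorphism on $\ker V$. By induction on degree, it is an isomorphism.

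The sequence $(p,\bar\gamma_1,\dots,\bar\gamma_i)$ is regular. So is $(b_0,\bar\gamma_1,\dots,\bar\gamma_i)$, by induction on $i$ and the isomorphism $V:\Pi/b_0\to\Pi$. Hence $(\bar\gamma_0,\dots,\bar\gamma_i)$ is regular.

Consequently $\Pi\ot\Lambda(\alpha_i,\tau_l)$, with $\delta\alpha_i=\gamma_i$, maps by filtered quasi-isomorphisms to both complexes in the statement. The map to the first has the section $\alpha_i\mapsto\alpha_i-\sum_l\tau_l\gamma_{il}$. Composing proves the lemma.
\end{proof}

Adjoin an exterior variable $\tau$ of weight and degree $0$ to both sides, with $\delta\tau=p$ and $S\tau=V\tau=\tau$. Put $a_i=\tau b_i-\alpha_i$. The source becomes
\[
C=\Z_{(p)}[b_i]\ot\Lambda(\tau,a_i),\qquad \delta a_i=b_{i-n}.
\]
Give $\tau$ level $-1$. Let $\beta$ be the derivation with $\beta\tau=1$, $\beta a_i=b_i$ and $\beta b_i=0$. It anticommutes with $\delta$, it corresponds to $\partial/\partial\tau$ in the target, and $\beta C$ is the complex of the lemma. In the target we have
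\[
F=pS,\qquad \tau b_0=a_0.
\]
If $\lambda x$ denotes the derivative of $Sx$ with respect to $a_n$, then
\begin{equation}\label{comm}
\delta Sx=S\delta x+b_0\lambda x.
\end{equation}

We use the filtrations from the proof of Theorem \ref{examples}. Thus $d=q-1$ for $K(\Z/p,q)$ and $d=q-2$ for $K(\Z,q)$. Their Dieudonn\'e modules occur in the Koszul complex for $BP\ang d$, in weights at most $d+1$.

In those weights, passing from $BP$ to $BP\ang d$ is a filtered quasi-isomorphism. Indeed, for $h\ge d$ every space $\ul{BP\ang h}_i$ that occurs has $i\le g(h)$. So the fibration
\[
\ul{BP\ang{h+1}}_{i+|v_{h+1}|}\to\ul{BP\ang{h+1}}_i\to\ul{BP\ang h}_i
\]
consists of spaces with even homology and gives a short exact sequence of Hopf algebras.

We may therefore work in $C$ for $\Z/p$ and in $\beta C$ for $\Z$. Level $q-1$ maps to the modules $D(W)$, level $q$ to $D(Y)$ and $D(Y')$, and level $q+1$ to $D(W')$. The module $D(A(X))$ is the homology of the associated graded complex in level $q$.

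Finally, by \cite{Ca}, $p$th powers vanish in the homology of these Eilenberg-Mac\,Lane spaces. Also, their odd generators are the suspensions of the even generators of their loop spaces.

\subsection{The closed formulas}

\begin{proof}[Proof of Theorem \ref{modp}]
The monomials in the $a$'s and $b$'s form a basis of $H(\gr C)$. Each one that is not a survivor occurs exactly once in \eqref{modpthread}. Realize a term of type $z$ by the monomial itself. Realize a term of type $y$ by
\[
a^{I_i\setminus\{n\}}\,\delta(a_{n+i}S^im),
\]
which has the required leading term.

For (S), we have $x_0=\pm\delta u$ in type $y$. In type $z$ we have $r_0=1$ and $\deg\delta x_0\le c_0-N$.

For (Y), take $\theta=\tau Sx_i$. By \eqref{comm}, $Fx_i-\delta\theta=a_0\lambda x_i$. This is $\pm x_{i+1}$ if $n-1\in I_i$. Otherwise it is zero, and $b_0\theta=a_0Sx_i=\pm\delta x_{i+1}$.

For (Z), use \eqref{comm} with $x=x_i$. Since $r_i\le p^i$, we have
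\[
\deg S\delta x_i\le p(c_i-p^iN)\le p(w_i+1).
\]
If $n-1\in I_i$, then $\delta\lambda x_i=\pm x_{i+1}$. Otherwise $\lambda x_i=0$ and $x_{i+1}=Sx_i$.

We now check the hypotheses of Proposition \ref{count}. Hypothesis (1) holds because $w_0=\deg u+1$. Across all levels, $\delta$ matches the terms of type $z$ bijectively with those of type $y$, and the survivors are cycles. This determines the spectral sequence of the filtered complex $C$ and gives (2). Hypothesis (3) is the theorem of \cite{RW2} that $K_*K(\Z/p,q)$ has rank $p^{\binom nq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Now $n=1$. The differential of $\gr\beta C$ is $p$ times the Koszul differential $\alpha_i\mapsto b_i$. So in positive weights its homology has the basis $\beta\mu$, with $\mu$ admissible.

Apply $\beta$ to the realizations just constructed for the threads in (1). All the conditions for a realization are preserved. The resulting leading terms account for every admissible monomial except
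\[
a_hb^G\qquad\text{and}\qquad a_0a_hb^G,
\]
where all subscripts in $b^G$ lie in $\{h-1,h\}$.

Put $y_l(\nu)=\prod_{i=0}^{l-1}b_{\lfloor(\nu+i)/l\rfloor}$, of degree $h_l(\nu)$. The elements $\beta(a_hb^G)=b_hb^G$ are exactly the $y_l(\nu)$ with $\nu\ge0$.

Suppose $\nu\ge1$, so that $h\ge1$. Then $\delta\beta(a_0a_hb^G)=b_0b_{h-1}b^G$. For a monomial $m$ in the $b$'s and $j\ge i+2$, we have
\[
\delta\beta(a_{i+1}a_jm)=(b_{i+1}b_{j-1}-b_ib_j)m.
\]
Use these relations to move the subscripts of $b_0b_{h-1}b^G$ together. Each move lowers degree and has $i\le h-2$. So each correction has lower degree than $a_0a_hb^G$. We obtain an element $z_l(\nu)$ with leading term $\beta(a_0a_hb^G)$, of degree $2+h_l(\nu)$, such that
\[
\delta z_l(\nu)=y_{l+1}(\nu-1).
\]
In each weight at least $2$, the map $\delta$ now matches the basis elements of type $z$ with those of type $y$. This gives hypothesis (2) of Proposition \ref{count}.

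If $q=2l$, realize the threads in (2) by $x_i=y_l(\nu_i)$. Then $x_0=b_0^2m=\delta\beta(a_0a_1m)$ for some $m$, which gives (S). If $x_i=b_hb^G$ as above, take $\theta=\alpha_{h+1}Sb^G$. Then $Fx_i-\delta\theta=b_hSb^G=x_{i+1}$, which gives (Y).

If $q=2l+1$, realize the threads in (3) by $x_i=z_l(\nu_i)$. Then $\delta x_0=b_0\,y_l(\nu_0-1)$ and $w_0=1+h_l(\nu_0-1)$, which gives (S). For (Z), use \eqref{comm}. We have $S\delta x_i=\delta x_{i+1}$, and $\lambda x_i$ is a polynomial in the $b$'s, hence a cycle. Since $c_i\ge w_i+1$, we have $w_{i+1}+1\ge p(w_i+1)$. Therefore
\[
\deg S\delta x_i=p^{i+1}(w_0+1)\le p(w_i+1).
\]

In both cases the new threads contain each remaining basis element of level $q$ exactly once. The odd generators not used by the threads in (1) come from the admissible monomials of level $q-2$ with subscripts at most $1$. For $q=2l$ these are $a_0a_1b_0^{l-2-\nu_0}b_1^{\nu_0}$. For $q=2l+1$ their images under $\beta$ are the $y_l(\nu_0-1)$. In both cases their degrees are the numbers $w_0-1$ of the new threads. This is hypothesis (1).

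Hypothesis (3) holds because $K(\Z,q)$ is $K(1)$-acyclic for $q\ge3$ \cite{AH,RW2}. Proposition \ref{count} completes the proof.
\end{proof}

\end{document}
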